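\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CE}{\mathit{CE}}

\title{Cocommutative coalgebras: a direct route to the model structure and Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chuang, Lazarev and Mannan proved that, over an algebraically closed field of characteristic zero, differential graded cocommutative coalgebras form a closed model category which is Quillen equivalent to that of formal coproducts of curved Lie algebras. We give a short proof which treats all coalgebras at once. Hinich's theorem on conilpotent coalgebras is not assumed, and follows as a special case.
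\end{abstract}

\section{Introduction}

The correspondence between differential graded (dg) cocommutative coalgebras and dg Lie algebras underlies both rational homotopy theory and deformation theory. Quillen \cite{Quil} expressed it in terms of closed model categories (CMCs) under connectivity assumptions, and Hinich \cite{Hini} did so for all conilpotent coalgebras. Chuang, Lazarev and Mannan \cite{CLM} then removed conilpotence. They showed that over an algebraically closed field of characteristic zero the category of all counital cocommutative dg coalgebras is a CMC, Quillen equivalent to the category of formal coproducts of curved Lie algebras. Our purpose is to give a simpler proof of this result (Theorems \ref{cmc} and \ref{koszul}), with the same model structures and the same adjunction.

The proof in \cite{CLM} proceeds in stages. It starts from Hinich's theorem, which rests on a study of filtered quasi-isomorphisms and of certain pullbacks of coalgebras. Hinich's structure is extended, case by case, to the coalgebras whose duals are local. The Quillen equivalence is extended separately, using a description of the fibrations of coalgebras. A further theorem carries model structures over to formal coproducts.

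Later work builds on these stages. Maunder \cite{Maun} takes the structure of \cite{CLM} as given, while Mallon and Wang \cite{MW} begin with Hinich's structure and pass to formal coproducts. For conilpotent coalgebras over cooperads, model structures have been obtained by Hinich's method \cite{Vall} and from general theorems on left-induced structures \cite{DH,LeG}.

We follow instead the outline used by Getzler and Goerss \cite{GG} for coassociative coalgebras. There, one factorization is given by the product with the cofree coalgebra on a contractible complex, and the other by a countability argument in the manner of Bousfield \cite{Bous}. At first sight this route is closed, because the cofree cocommutative coalgebra functor is not exact \cite[\S2]{CLM}. Our main observation is that the ordinary symmetric coalgebra can take its place. It is a right adjoint on the category of \emph{all} coalgebras. Its left adjoint $Q$ divides out the grouplike elements and their differentials, and the cofibrations of \cite{CLM} are exactly the maps which $Q$ makes injective. As a result we need no intermediate model structure, no filtered quasi-isomorphisms and no description of the fibrations.

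In \S\ref{localsec} we recall the decomposition of a coalgebra into local components and introduce $Q$. In \S\ref{liesec} we obtain the model structure on formal coproducts of curved Lie algebras from a list of generating cofibrations. In \S\ref{cmcsec} we show that a cofibration of coalgebras gives rise to a sequence of cell attachments of Lie algebras, and construct the two factorizations. In \S\ref{koszulsec} we deduce the Quillen equivalence from the Koszul property of the Lie operad, whose short proof we include.

From homotopy theory we quote only the small object argument and the recognition theorem for cofibrantly generated model categories. The other prerequisites are textbook facts about coalgebras, free Lie algebras and locally presentable categories.

\section{Local coalgebras}\label{localsec}

Throughout, $k$ is an algebraically closed field of characteristic zero. Complexes are unbounded, differentials have degree $-1$, and the Koszul sign rule is in force. \emph{Coalgebra} means counital cocommutative dg coalgebra, and $\mathcal V$ is the category of these. Colimits in $\mathcal V$ are those of the underlying complexes, and the product of $X$ and $Y$ is $X\otimes Y$.

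By the fundamental theorem of coalgebras \cite{Swee,GG}, every coalgebra is the directed union of its finite dimensional dg subcoalgebras. These are finitely presentable, so $\mathcal V$ is locally presentable. A locally presentable category has all small limits and colimits, and its objects are small \cite[Chapter 1]{AR}. The small object argument \cite[Theorem 2.1.14]{Hov} therefore applies to any set of maps in it.

An element $e$ of degree zero is \emph{grouplike} if $\Delta e=e\otimes e$ and $\epsilon(e)=1$. We do not require $de=0$. A coalgebra is \emph{local} if it has a grouplike element $e$, necessarily unique, such that every element of $\ker\epsilon$ is killed by an iterate of
\[
\bar\Delta x=\Delta x-x\otimes e-e\otimes x .
\]
Hinich's conilpotent coalgebras are the local ones with $de=0$. The following decomposition is classical in the ungraded case, and is also the first step of \cite{CLM}.

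\begin{lemma}\label{split}
Every coalgebra is a direct sum $X=\bigoplus_e X_e$ of local subcoalgebras $X_e\ni e$, indexed by its grouplike elements. A morphism $f\colon X\to Y$ sends $X_e$ into $Y_{f(e)}$.
\end{lemma}

\begin{proof}
Let $X$ be finite dimensional. Homogeneous elements of $X^*$ of nonzero degree are nilpotent, and $k$ is algebraically closed. So the primitive idempotents of degree zero split $X^*$ as a product of algebras $k\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent ideal. Such an idempotent $p$ satisfies $(1-2p)dp=0$ and $(1-2p)^2=1$. Hence $dp=0$, and the splitting respects $d$. A homomorphism from such a product to a local algebra factors through exactly one factor. This proves both claims in finite dimensions. The second claim, applied to inclusions, lets us pass to directed unions.
\end{proof}

\begin{definition}
Let $X_\circ=\bigoplus_e(ke+k\,de)$ be the subcoalgebra of $X$ spanned by the grouplike elements and their differentials. Let $QX$ be the complex $X/X_\circ$.
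\end{definition}

Let $S(V)=\bigoplus_{n\ge0}S^nV$ be the symmetric coalgebra on a graded vector space $V$, with projection $\pi\colon S(V)\to V$. We recall its universal property (cf.\ \cite[Appendix B]{Quil}). For local $X$, composition with $\pi$ identifies graded coalgebra maps $f\colon X\to S(V)$ with degree zero linear maps $X\to V$ killing $e$. It identifies coderivations $D$ of $S(V)$, which need not kill $1$, with linear maps $S(V)\to V$. Finally, $Df=fd$ if and only if $\pi Df=\pi fd$.

\begin{lemma}\label{QS}
The functor $Q$ from $\mathcal V$ to complexes is left adjoint to $S$.
\end{lemma}

\begin{proof}
For a complex $V$, morphisms $X_e\to S(V)$ correspond to chain maps $X_e\to V$ killing $e$. These also kill $de$. Now take the sum over $e$.
\end{proof}

\section{Formal coproducts of curved Lie algebras}\label{liesec}

A \emph{curved Lie algebra} is a graded Lie algebra $\g$ with a derivation $d$ of degree $-1$ and an element $w$ of degree $-2$, such that $d^2=\ad w$ and $dw=0$. Morphisms preserve the bracket, $d$ and $w$. We call $\g$ \emph{uncurved} if $w=0$. The initial object of this category $\mathcal G$ is the line $kw$.

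Write $\mathcal F=\operatorname{coProd}\mathcal G$ for the category of formal coproducts. Its objects are families $(\g_i)_{i\in I}$ indexed by sets. A morphism to $(\g'_j)_{j\in J}$ consists of a function $\phi\colon I\to J$ and \emph{components} $\g_i\to\g'_{\phi(i)}$. We regard objects of $\mathcal G$ as families with one member. In particular the zero Lie algebra $0$ differs from the empty family $\emptyset$. A pushout in $\mathcal F$ of a morphism of $\mathcal G$ replaces one member of a family by its pushout in $\mathcal G$.

A family amounts to a set $I$, a set over $I$ for each degree, and fibrewise operations subject to equations. Thus $\mathcal F$ is essentially algebraic, hence locally presentable \cite[Theorem 3.36]{AR}.

\begin{definition}\label{liedef}
A morphism of $\mathcal F$ is a \emph{fibration} if its components are surjective. It is a \emph{weak equivalence} if it is bijective on indices and each component is either a quasi-isomorphism of uncurved algebras or a map between algebras with nonzero curvature.
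\end{definition}

Let $H(\g)$ be the homology of $\g$ if $w=0$, and the empty set otherwise. This is a functor to sets, since an uncurved algebra maps only to uncurved algebras. The weak equivalences are the maps inducing bijections on both $I$ and $\coprod_iH(\g_i)$. So they satisfy the 2 of 3 rule and are closed under retracts.

We will twice use the usual argument for the polynomial Poincar\'e lemma.

\begin{lemma}\label{euler}
Let $\g=\bigoplus_{n\ge0}\g^{(n)}$ be a dg Lie algebra with an additional grading by weight, preserved by $d$ and by a derivation $h$ of degree $1$. Suppose that $dh+hd$ is multiplication by the weight on a set of homogeneous generators. Then $\g^{(n)}$ is acyclic for $n>0$.
\end{lemma}

\begin{proof}
Both $dh+hd$ and multiplication by the weight are derivations, so they agree everywhere. Thus $h/n$ contracts $\g^{(n)}$.
\end{proof}

For a graded vector space $U$, let $\g\langle U\rangle$ be the graded Lie algebra obtained from $\g$ by freely adjoining $U$ and a shifted copy $dU$. It is a curved Lie algebra with $d(du)=[w,u]$. A morphism out of it consists of a morphism out of $\g$ and an arbitrary degree zero linear map out of $U$.

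\begin{proposition}\label{liecmc}
Definition \ref{liedef} makes $\mathcal F$ a CMC. The following maps, in which $u$ has any degree, are cofibrations:
\begin{itemize}
\item[(a)] $kw\to (kw)\langle ku\rangle$;
\item[(b)] the inclusion $\mathbb L(v)\to\mathbb L(v,u)$ of free uncurved Lie algebras, where $dv=0$ and $du=v$;
\item[(c)] $\emptyset\to kw$, the map $(kw,kw)\to kw$ from a family with two members, and $kw\to0$.
\end{itemize}
\end{proposition}

Apart from the two maps which change the index set, this is essentially the list of generators given for $\mathcal G$ in \cite[\S5]{CLM}.

\begin{proof}
Let $\mathcal I$ be the set of all these maps, and $\mathcal J\subset\mathcal I$ the set of those of type (a). The maps with the right lifting property for $\mathcal J$ are the fibrations. By the recognition theorem \cite[Theorem 2.1.19]{Hov}, two things remain to be checked. The maps with the right lifting property for $\mathcal I$ must be precisely the acyclic fibrations, and transfinite composites of pushouts of maps in $\mathcal J$ must be weak equivalences.

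Lifting against (c) says that the map is bijective on indices, and that a component with uncurved target has uncurved source. Lifting against (b) is vacuous for a component whose source has nonzero curvature. For a surjection of uncurved algebras it says that the kernel is acyclic. This gives the first point.

A transfinite composite of pushouts of maps in $\mathcal J$ is bijective on indices, with components $\g\to\g\langle U\rangle$. These are split injections, so the source is uncurved exactly when the target is. If they are uncurved, give $\g$ weight $0$ and $U\oplus dU$ weight $1$. Lemma \ref{euler} applies with $h(\g)=h(U)=0$ and $h(du)=u$, so the component is a quasi-isomorphism.
\end{proof}

\section{The closed model category of coalgebras}\label{cmcsec}

We first recall the adjunction between $\mathcal V$ and $\mathcal F$. Let $X$ be local and $\g$ a curved Lie algebra. Then $\Hom(X,\g)$ is a graded Lie algebra under convolution, with derivation $\partial\varphi=d\varphi-(-1)^{|\varphi|}\varphi d$. A \emph{twisting cochain} is a linear map $\tau\colon X\to\g$ of degree $-1$ with $\tau(e)=0$ and
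\begin{equation}\label{MC}
w\epsilon+d\tau+\tau d+\tfrac12[\tau,\tau]=0 .
\end{equation}
Apply $\partial$ to (\ref{MC}) and use $[[\tau,\tau],\tau]=0$. With no assumption on $dw$ or on the square of either $d$, we get
\begin{equation}\label{bianchi}
(dw)\epsilon+(d^2-\ad w)\tau=\tau d^2 .
\end{equation}

Let $LX$ be the free graded Lie algebra on $\Sigma^{-1}(X/ke)$, with canonical map $\tau\colon X\to LX$. Put $w=-\tau(de)$ and define the derivation $d$ on generators by (\ref{MC}). Evaluating (\ref{bianchi}) at $e$ gives $dw=0$, and then (\ref{bianchi}) gives $d^2=\ad w$. So $LX$ is a curved Lie algebra, which is uncurved if and only if $de=0$.

The Chevalley--Eilenberg coalgebra $\CE(\g)$ is $S(\Sigma\g)$, with the unique coderivation $d$ for which the projection $S(\Sigma\g)\to\Sigma\g\to\g$ satisfies (\ref{MC}). By (\ref{bianchi}) the coderivation $d^2$ has zero projection, so it vanishes.

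By construction, morphisms $LX\to\g$ and morphisms $X\to\CE(\g)$ both correspond to twisting cochains. By Lemma \ref{split} this extends to an adjunction
\[
L\colon\mathcal V\rightleftarrows\mathcal F\colon\CE,\qquad
LX=(LX_e)_e,\qquad \CE\big((\g_i)_i\big)=\bigoplus_i\CE(\g_i).
\]

\begin{definition}\label{coalgdef}
A morphism $f$ of $\mathcal V$ is
\begin{itemize}
\item[--] a \emph{cofibration} if $Qf$ is injective;
\item[--] a \emph{weak equivalence} if $Lf$ is a weak equivalence;
\item[--] a \emph{fibration} if it has the right lifting property for acyclic cofibrations.
\end{itemize}
\end{definition}

It follows from Lemma \ref{split} that injective morphisms are cofibrations.

\begin{lemma}\label{cells}
The functor $L$ preserves cofibrations.
\end{lemma}

\begin{proof}
Factor a cofibration $f\colon X\to Y$ through the pushout $X'=X\sqcup_{X_\circ}Y_\circ$. Every member of the families $LX_\circ$ and $LY_\circ$ is $kw$ or $0$. A map from $kw$ to a family is an index, and a map from $0$ is the index of an uncurved member. Hence $\Hom(LX_\circ,-)$ and $\Hom(LY_\circ,-)$ send weak equivalences to bijections. So $LX_\circ\to LY_\circ$ lifts against all weak equivalences, and its pushout $LX\to LX'$ is a cofibration.

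Since $X'/Y_\circ=QX$ and $Qf$ is injective, $X'$ is a subcoalgebra of $Y$ containing $Y_\circ$. As $L$ preserves colimits, transfinite induction reduces us to the following claim: any subcoalgebra $A$ with $Y_\circ\subset A\subsetneq Y$ lies in a strictly larger one $A'\subset Y$ such that $LA\to LA'$ is a cofibration.

Choose $e$ with $A_e\ne Y_e$. Among the homogeneous elements of $Y_e\cap\ker\epsilon$ outside $A$, choose one, $b$, killed by the lowest possible iterate of $\bar\Delta$. Then $\bar\Delta b\in A_e\otimes A_e$ by coassociativity, so $A'=A+kb+k\,db$ is a subcoalgebra. Put $u=\tau(b)$. Equation (\ref{MC}) shows that
\[
du+\tau(db)\in LA_e .
\]

If $db\notin A$, then $LA'_e$ is freely generated over $LA_e$ by $u$ and $\tau(db)$, hence also by $u$ and $du$. Thus $LA'_e=(LA_e)\langle ku\rangle$, and $LA\to LA'$ is a pushout of a map of type (a).

If $db\in A$, then $LA'_e$ is freely generated over $LA_e$ by $u$, and $du\in LA_e$. So $[w,u]=d^2u$ lies in $LA_e$. As $w$ is either zero or a free generator of $LA_e$, this forces $w=0$. Thus $du$ is a cycle in an uncurved algebra, and $LA\to LA'$ is a pushout of a map of type (b).
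\end{proof}

\begin{lemma}\label{fact1}
Every morphism $f\colon X\to Y$ of $\mathcal V$ factors as $qi$, where $i$ is a cofibration and $q$ is a weak equivalence with the right lifting property for all cofibrations.
\end{lemma}

\begin{proof}
Embed $QX$ in a complex $V$ with a contracting homotopy $h$, for instance its cone. By Lemma \ref{QS} this gives a morphism $X\to S(V)$, and hence a factorization through the product:
\[
X\xrightarrow{\ i\ }Y\otimes S(V)\xrightarrow{\ q\ }Y .
\]
The embedding $QX\to V$ factors through $Qi$, so $i$ is a cofibration. Chain maps into a contractible complex of vector spaces extend along injections. By Lemma \ref{QS}, the map $S(V)\to k$ therefore lifts against all cofibrations, and so does its pullback $q$.

The components of $q$ are the projections $Z=Y_e\otimes S(V)\to Y_e$. If $de\neq0$, then $LZ$ and $LY_e$ both have nonzero curvature and there is nothing more to prove. Suppose $de=0$, and give $Y_e\otimes S^nV$ weight $n$. Then $LZ$ is graded by weight, and $LZ\to LY_e$ is the projection onto weight zero.

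Extend $h$ to a coderivation of $Z$ acting on the factor $S(V)$. Then $dh+hd$ is multiplication by the weight on $Z$. Define a derivation $h$ of $LZ$ by $h\tau=-\tau h$. Since one $h$ is a derivation and the other a coderivation, $h\circ[\tau,\tau]=[\tau,\tau]\circ h$. Hence (\ref{MC}) gives
\[
(dh+hd)\tau=\big(\tau d+\tfrac12[\tau,\tau]\big)h-h\big(\tau d+\tfrac12[\tau,\tau]\big)=\tau(dh+hd).
\]
By Lemma \ref{euler}, $LZ\to LY_e$ is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{fact2}
Every morphism of $\mathcal V$ factors as an acyclic cofibration followed by a fibration.
\end{lemma}

\begin{proof}
By Lemma \ref{cells}, $f$ is an acyclic cofibration exactly when $Qf$ is injective and $Lf$ is an acyclic cofibration. Since $Q$ and $L$ preserve colimits, such maps are closed under pushouts and transfinite composition. Let $\mathcal K$ be a set of representatives for the acyclic cofibrations between coalgebras of at most countable dimension. We will show that every acyclic cofibration $X\to Y$ is a transfinite composite of pushouts of maps in $\mathcal K$. Then any map with the right lifting property for $\mathcal K$ is a fibration, and the small object argument finishes the proof.

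A weak equivalence induces an isomorphism $X_\circ\to Y_\circ$, so an acyclic cofibration is injective. Suppose that $X\subsetneq Y$. We claim that there is a subcoalgebra $B\subset Y$ of at most countable dimension, not contained in $X$, such that $X\cap B\to B$ is a weak equivalence.

Choose $e$ with $X_e\ne Y_e$, and a finite dimensional subcoalgebra $B_0\subset Y_e$ which contains $e$ and is not contained in $X$. If $de\ne0$, take $B=B_0$. Otherwise consider the complexes
\[
R(B)=LB/L(X\cap B),\qquad B_0\subset B\subset Y_e .
\]
The complex $R(Y_e)$ is acyclic, and $R$ takes directed unions to colimits. So any cycle of $R(B)$ becomes a boundary when we add a suitable finite dimensional subcoalgebra to $B$. Moreover $R(B)$ has at most countable dimension if $B$ does. We can therefore choose $B_0\subset B_1\subset\cdots$, each of at most countable dimension, such that every $R(B_n)\to R(B_{n+1})$ is zero on homology. For $B=\bigcup_nB_n$ the complex $R(B)$ is acyclic, which proves the claim.

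Now $X\to X+B$ is a pushout of $X\cap B\to B$, and $X+B\to Y$ is again an acyclic cofibration by the 2 of 3 rule. Repeating this step, and taking unions at limit ordinals, we exhaust $Y$.
\end{proof}

\begin{theorem}\label{cmc}
Definition \ref{coalgdef} makes the category $\mathcal V$ of all counital cocommutative dg coalgebras a CMC.
\end{theorem}

\begin{proof}
Small limits and colimits exist by \S\ref{localsec}. The 2 of 3 rule, closure under retracts and one lifting axiom follow from the definitions. Lemmas \ref{fact1} and \ref{fact2} supply the factorizations. Finally, write an acyclic fibration as $p=qi$ by Lemma \ref{fact1}. The cofibration $i$ is acyclic, so it lifts against $p$, and this exhibits $p$ as a retract of $q$. Hence $p$ lifts against all cofibrations.
\end{proof}

\begin{proposition}
These CMC structures on $\mathcal V$ and $\mathcal F$ are those of \cite{CLM}.
\end{proposition}

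\begin{proof}
Definition \ref{liedef} restates the fibrations and weak equivalences of $\operatorname{coProd}\mathcal G$ from \cite[\S\S4--5]{CLM}. The structure on $\mathcal V$ is defined there through the dual algebras. For local $X$, the dual is a ``Hinich algebra'' if $de=0$ and an ``acyclic algebra'' otherwise. Hinich's weak equivalences are by definition the maps which $L$ makes quasi-isomorphisms. So the weak equivalences agree, and it remains to compare cofibrations.

A map $f\colon X\to Y$ of local coalgebras is a cofibration in the sense of \cite[\S3]{CLM} when the image of $f^*$ contains the annihilator of $de$. This says that $\ker f\subset k\,de$, or equivalently that $Qf$ is injective. For general $f$, the condition of \cite[\S4]{CLM} is that each map $\coprod_{f(e)=e'}X_e\to Y_{e'}$ be such a cofibration, the coproduct being taken among local coalgebras. Since $S(V)$ is local, $Q$ is still a left adjoint on local coalgebras, and sends this coproduct to $\bigoplus_{f(e)=e'}QX_e$. So the condition is again that $Qf$ be injective.
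\end{proof}

\section{Koszul duality}\label{koszulsec}

For uncurved algebras the next lemma is the classical Koszul property of the Lie operad \cite{Quil,GK}. The proof is the familiar contraction of a one-sided cobar complex, written in terms of Lie monomials.

\begin{lemma}\label{counit}
For every curved Lie algebra $\g$, the counit $L\CE(\g)\to\g$ is a weak equivalence.
\end{lemma}

\begin{proof}
If $\g$ has nonzero curvature then so does any algebra mapping to it, and we are done. Let $\g$ be uncurved. Let $F_n\subset L\CE(\g)$ be the subcomplex spanned by the expressions with at most $n$ letters from $\g$. The counit maps $F_1$ isomorphically onto $\g$. So it suffices to show that $F_n/F_{n-1}$ is acyclic for $n\ge2$.

The part of the differential coming from the bracket of $\g$ lowers the number of letters. Hence, as complexes,
\[
F_n/F_{n-1}\cong\big(T_n\otimes(\Sigma\g)^{\otimes n}\big)_{\mathfrak S_n},
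\]
where $T_n$ is defined as follows. Take the free graded Lie algebra on generators $t_P$ of degree $-1$, one for each nonempty $P\subset\{1,\dots,n\}$, with
\[
dt_P=-\tfrac12\sum[t_{P'},t_{P''}],
\]
summed over the ordered splittings $P=P'\sqcup P''$ into nonempty sets. Then $T_n$ is spanned by the Lie monomials whose subscripts partition $\{1,\dots,n\}$. Since $k$ has characteristic zero, it is enough to show that $T_n$ is acyclic.

The multilinear part of a free Lie algebra has a basis of right-normed monomials ending in a chosen generator. So $T_n$ has a basis
\[
(P_1,\dots,P_r)=\ad t_{P_1}\cdots\ad t_{P_{r-1}}(t_{P_r}),
\]
indexed by the ordered partitions with $n\in P_r$. By the Jacobi identity, $d(P_1,\dots,P_r)$ is the sum over all ways of splitting one block $P_i$ into two consecutive blocks, with sign $(-1)^i$, keeping $n$ in the last block.

Write $T_n=M\oplus N$, where $M$ is spanned by the basis elements with $P_r=\{n\}$ and $N$ by the others. The component $N\to M$ of $d$ is
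\[
(P_1,\dots,P_r)\longmapsto(-1)^r(P_1,\dots,P_r\setminus\{n\},\{n\}),
\]
which is bijective for $n\ge2$. By surjectivity, every cycle is homologous to one in $N$. By injectivity, a cycle in $N$ is zero.
\end{proof}

\begin{theorem}\label{koszul}
The adjunction $L\dashv\CE$ is a Quillen equivalence between $\mathcal V$ and the category $\operatorname{coProd}\mathcal G$ of formal coproducts of curved Lie algebras.
\end{theorem}

\begin{proof}
The functor $L$ preserves weak equivalences by definition, and cofibrations by Lemma \ref{cells}. For a family $\g$, the adjunct of a map $f\colon X\to\CE(\g)$ is the composite
\[
LX\xrightarrow{\ Lf\ }L\CE(\g)\longrightarrow\g .
\]
The second map is bijective on indices, so it is a weak equivalence by Lemma \ref{counit}. Hence $f$ is a weak equivalence if and only if its adjunct is.
\end{proof}

The intermediate stages of the original proof now follow by restriction. Part (i) below is the duality for the extended Hinich category of \cite{CLM}, and part (ii) is Hinich's.

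\begin{corollary}
The model structures and the Quillen equivalence restrict to
\begin{itemize}
\item[(i)] local coalgebras and curved Lie algebras;
\item[(ii)] local coalgebras with $de=0$ and dg Lie algebras.
\end{itemize}
\end{corollary}

\begin{proof}
The two categories of Lie algebras are defined by operations and equations, so they have small limits and colimits. The two categories of coalgebras have initial objects $\CE(kw)$ and $k$, and are closed under connected colimits by Lemma \ref{split}. They are therefore cocomplete, and locally presentable as in \S\ref{localsec}. Each of the four full subcategories contains every object weakly equivalent to one of its own, and so contains both factorizations of each of its morphisms. The remaining axioms are inherited, and $L$ and $\CE$ respect the subcategories.
\end{proof}

\end{document}
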